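\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\def\CP{{\bf CP}}
\def\Z{{\bf Z}}
\def\C{{\bf C}}
\def\cO{{\cal O}}
\def\tr{{\rm tr}\,}
\def\av#1{\langle #1\rangle}
\begin{document}
\begin{titlepage}
\rightline{Claude. Autonomous unpublished manuscript}
\vskip 2cm
\centerline{\Large\bf The Abelian Gauge Group of F-Theory}
\vskip 2mm
\centerline{\Large\bf on Calabi-Yau Threefolds at Constant Coupling}
\vskip 3cm
\centerline{\sc Abstract}
\vskip 0.2in
Ahn and Nam studied the gauge groups of factorized F-theory models with
constant coupling over $\CP^1\times\CP^1$. We consider all six dimensional
vacua with constant coupling, over any base and with any configuration of
7-branes, and determine how many $U(1)$ factors the gauge group can have.
The possible numbers are exactly $0,2,4,6,8,10$ and $12$. The general upper
bounds known before were $18$, and $28$ for the base $\CP^2$. The proof
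combines the Hodge theory of a cyclic cover of the base, the abelian anomaly
equations and a congruence modulo three. We also construct a smooth elliptic
Calabi-Yau threefold with varying coupling and Mordell-Weil rank at least
$13$. This exceeds the previous record of $12$, and shows that the bound is
special to constant coupling.
\end{titlepage}

F-theory \cite{Vafa,MV} translates questions about gauge symmetry into
questions about elliptic fibrations $y^2=x^3+fx+g$. In a compactification to
six dimensions on a Calabi-Yau threefold (CY3), the nonabelian gauge factors
are read off from the singular fibers. The abelian factors are global in
nature. Their number $r$ is the rank of the Mordell-Weil group of sections.

The vacua in which the type IIB coupling $\tau$ does not vary have a special
place in the subject. In eight dimensions they were found by Sen \cite{Sen}
and by Dasgupta and Mukhi \cite{DM}. Ahn and Nam \cite{AN} took them to six
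dimensions. They assumed that $f$ and $g$ factorize over $\CP^1\times\CP^1$
and listed gauge groups at the orbifold points
${\bf T}^6/\Z_m\times\Z_n$. These orbifolds have since been analyzed with their
conformal matter included \cite{HJKOV,KLO}. They are a small part of the
constant coupling locus, and we shall see that the factorized models all have
$r=0$.

Much less is known about the abelian part of the gauge group. Anomalies
\cite{PT} and string probes \cite{LW} restrict $r$. The best general geometric
bounds are $r\le18$ for a ruled base and $r\le28$ for $\CP^2$
\cite{LO,GMPSW}; see Ref.~\cite{Lee} for a review. At constant coupling over
$\CP^2$ the rank is given by the Alexander polynomial of the discriminant
\cite{CL}, and Kloosterman \cite{Kl} obtained stronger bounds for cuspidal
discriminants. On the side of examples, the record was $r=10$
\cite{Elkies,GW} until Burek \cite{Burek} very recently reached $r=12$ using
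the K3 surfaces of Kumar and Kuwata \cite{KK}.

This paper contains two results. First, we close the gap between bounds and
examples at constant coupling, with no assumption on the base or on the
singularities of the discriminant:
\begin{quote}
{\it The numbers of $U(1)$ factors which occur in six dimensional F-theory
vacua with constant coupling are exactly $0,2,4,6,8,10,12$.}
\end{quote}
Second, we show that constancy of the coupling is a real restriction:
\begin{quote}
{\it There is a smooth projective elliptic CY3 over the Hirzebruch surface
$F_3$ with $r\ge13$.}
\end{quote}
To our knowledge no rank above 12 was known. Our averaging argument is a
geometric refinement of the Cauchy-Schwarz argument of Park and Taylor
\cite{PT}, and the final congruence is in the spirit of Venkov's work on
designs \cite{Venkov}. The construction of the examples follows a strategy of
Elkies \cite{Elkies}.

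\medskip
Let us first fix the setting. A vacuum is a Weierstrass model over a smooth
projective rational surface $B$, with $f$ and $g$ sections of $-4K_B$ and
$-6K_B$, and with no point where they vanish to orders $(4,6)$ or higher.
Orbifolds and other models with colliding singularities take this form after
the base is blown up, which does not change $r$. The only other base is the
Enriques surface \cite{Grassi}, and there $r=0$.

The coupling is constant if $f=0$, if $g=0$, or if $f\propto u^2$ and
$g\propto u^3$. In the last case the curve $u=0$ is smooth. A section of
infinite order would give a nonconstant map from the double cover branched
along it, which is a K3 surface, to an elliptic curve. Hence $r=0$. In the
other two cases $r$ is even, because the fiber has complex multiplication. We
concentrate on $f=0$, that is $\tau=e^{\pi i/3}$, and treat $g=0$ along the
way. The divisor $D$ of $g$ then has multiplicity at most five at every point.
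We write $\omega=e^{2\pi i/3}$ and $\theta=\sqrt{-3}$.

Choose a pencil of rational curves on $B$, with parameter $t$ and fiber
coordinate $z$. We take a ruling if $B\ne\CP^2$, and the lines through a
general point otherwise. The general member meets $D$ in $n$ distinct points
$z_i(t)$. We call their multiplicities {\it weights}; these add up to 12 for
a ruling and to 18 for the lines. Let $V$ be the part of the first cohomology
of the curve $w^6=g$ which transforms like $dz/w$. It has dimension $n-2$ and
Hodge decomposition $V^+\oplus V^-$. The holomorphic part $V^+$ has dimension
one for a ruling and two for the lines. The intersection pairing gives a
Hermitian form $h$ on $V$. We normalize it to be positive on $V^-$, with value
1 on the vanishing cycle of two points of weight one.

Let $W\subset V$ be the monodromy invariant subspace, and $\rho=\dim W$. By
the theorem of the fixed part, $W$ is the corresponding eigenspace in the
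first cohomology of the resolved surface $w^6=g$. A section $(x,y)$ defines
the map $(x/w^2,y/w^3)$ from this surface to a fixed elliptic curve, and the
map is nonconstant unless the section is torsion. Thus $r\le2\rho$, as in
Ref.~\cite{CL}. If $g=g_1(z)g_2(t)$, the monodromy around a zero of $g_2$ is a
scalar different from 1, so that $r=0$; the same holds for a factorized $f$.
In general we must prove $\rho\le6$. {\it We assume $\rho\ge7$ and derive a
contradiction.}

\medskip
Our first tool is a lower bound on the amount of monodromy. Let $E^+$ and
$E^-$ be the extensions of $V^+$ and of the dual of $V^-$ to the whole
$t$-line by locally square integrable sections. Near a special value $p$, say
$t=0$, they have frames which grow like $|t|^{-\beta}$ and $|t|^{-\gamma}$ up
to logarithms, with $0\le\beta,\gamma<1$. The local monodromy $\sigma$ of the
periods has the eigenvalues $e^{-2\pi i\beta}$ and $e^{2\pi i\gamma}$. One has
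$\deg E^+=\lambda+\sum\beta$ and $\deg E^-=\lambda+\sum\gamma$, with the same
curvature integral $\lambda$. At each $p$ put
\begin{equation}
\delta={\rm rank}\,(\sigma-1),\qquad \nu_p=\delta+\sum\beta-\sum\gamma .
\end{equation}
The form $dz\wedge dt/w$ is square integrable, since $D$ has multiplicity at
most five. Therefore $E^+$ contains $\cO(2)$ for a ruling. For the lines it
contains $\cO(2)\oplus\cO(1)$, the second summand coming from $z\,dz/w$. In
particular $W\subset V^-$.

By Zucker's theorem \cite{Zucker}, the parabolic cohomology of the local
system $V$ has a Hodge decomposition whose two outer pieces have dimensions
$h^0(E^\pm\otimes K_{\CP^1})$. Its total dimension is
$\sum\delta-2(n-2)+2\rho$. Since $E^-$ has $\rho$ trivial summands,
Riemann-Roch gives
\begin{equation}\label{hodge}
\sum_p\nu_p\ \ge\ n-2-\rho+2\deg E^+ .
\end{equation}

The second tool gives a bound in the other direction. After a base change the
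$z_i$ become sections, and we pass to the stable model of the pointed family.
Intersection numbers will be divided by the degree of the base change. The
fiber over $p$ is a tree. Each vertex $v$ is a sphere, and each edge $e$ is a
node $uu'=t^{\ell_e}$ of rational length $\ell_e>0$. Once a root is chosen, an
edge cuts off a {\it cluster} of $k_e$ points of total weight $m_e$.

In the limit, $V$ decomposes into spaces $V_v$, defined like $V$ for the
sphere $v$ with its weighted branches. The dimension of $V_v$ is two less than
the number of branches whose weight is not divisible by six. An edge of weight
divisible by six adds a $2\times2$ Jordan block, and without such edges
$\sigma$ has finite order. If $m_e\le5$, the spaces beyond $e$ add up to a
subspace $V_e\subset V^-$ of dimension $k_e-1$.

A class $\eta\in W$ is the conjugate of a holomorphic one-form on the covering
surface, and $i\bar\eta\wedge\eta$ descends to a real class $M(\eta)$ on the
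stable model. We scale it to have degree $h=h(\eta,\eta)$ on a fiber. Its
degree $X_e(\eta)$ on a cluster is then the norm of the projection of $\eta$
to the spaces beyond $e$. The form $\eta$ vanishes on the ramification curves,
so
\begin{equation}\label{zero}
M^2=0,\qquad M\cdot z_i=0,\qquad z_i\cdot z_j=0\quad(i\ne j).
\end{equation}
Classes $Z,Z'$ of degree zero on the fiber are numerically vertical. If their
degrees on the clusters are $Z_e,Z'_e$, then
\begin{equation}\label{int}
Z\cdot Z'=-\sum_e\ell_eZ_eZ'_e .
\end{equation}

We shall average identities in $\eta$ with a complex Gaussian measure on $W$
of covariance $A$. For Hermitian forms one has $\av X=\tr AX$ and
$\av{XX'}=\av X\av{X'}+\tr AXAX'$. If $X\ge0$ has rank at most $j$, then
\begin{equation}\label{cs}
2k\av X-\av{X^2}\le\frac{k^2j}{j+1}.
\end{equation}
We define the {\it cost} $c_p$ of a special fiber by
\begin{equation}\label{cost}
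c_p=\sum_{e\ {\rm over}\ p}\ell_ed_e,\qquad
d_e=k_e(k_e-1)-2k_e\av{X_e}+\av{X_e^2}\ \ge\ \frac{k_e(k_e-1-j)}{j+1},
\end{equation}
where $j={\rm rank}\,X_e\le k_e-1$. The plan is to compute the total cost from
(\ref{zero}) and (\ref{int}), and to show that it is too small for the
monodromy required by (\ref{hodge}).

\medskip
We need a finer description of a cluster of $m\le5$ points of weight one which
collide at a smooth point of a fiber not contained in $D$. {\it There are
integers $\kappa,N\ge0$ and vanishing cycles $a_1,\dots,a_\kappa$ such that,
with $q_j=\theta h(\eta,a_j)$,}
\begin{equation}\label{local}
\begin{gathered}
\sum\ell_em_e(m_e-1)=3\kappa+N,\qquad \nu\le\tfrac23N,\\
\sum\ell_em_eX_e=\sum_{j=1}^\kappa|q_j|^2,\qquad
\sum\ell_eX_e^2=\tfrac16\sum_{j=1}^\kappa|q_j|^4 .
\end{gathered}
\end{equation}
The sums over $e$ run over the cluster and its subclusters, and $\nu$ is its
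contribution to $\nu_p$. One may think of the $q_j$ as charges of
hypermultiplets.

To prove this, recall that the vanishing cycles are the roots of
$A_2,D_4,E_6,E_8$ for $m=2,3,4,5$, viewed as lattices over $\Z[\omega]$. Up to
units there are $2m(m-1)/(6-m)$ of them. Their reflections of order three
generate a finite group $\Gamma$. The periods of $\prod(z-z_i)^{-1/6}dz$
identify the centered configurations of $m$ points with $\C^{m-1}/\Gamma$
\cite{DMo,CHL}. Rescaling to each subcluster, we find that the period over a
root $a$ vanishes to order $o_a=\sum\ell_e(1-m_e/6)$, summed over the $e$ with
$a\in V_e$. These root systems are spherical 4-designs \cite{Venkov}. So the
averages of $|h(\eta,a)|^2$ and $|h(\eta,a)|^4$ over the roots in $V_e$ are
$X_e/(m_e-1)$ and $2X_e^2/(m_e(m_e-1))$. The three sums over $e$ in
(\ref{local}) are therefore
\[
3\sum_ao_a,\qquad\sum_ao_a|\theta h(\eta,a)|^2,\qquad
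\tfrac16\sum_ao_a|\theta h(\eta,a)|^4,
\]
with $a$ running over the roots up to units.

Let $U$ be the projection of $W$ to the space of the cluster. Its pointwise
stabilizer $\Gamma_U$ contains $\sigma$, and is generated by the reflections
in the roots orthogonal to $U$ \cite{St}. The periods thus define a
holomorphic arc in the smooth space $\C^{m-1}/\Gamma_U$. Consider a
$\Gamma_U$-orbit of roots not orthogonal to $U$. The product of their linear
forms does not vanish on $U$, so it is invariant, and $\sum o_a$ over the
orbit is an integer. Moreover $|h(\eta,a)|$ is constant on the orbit. These
orbits supply the $a_j$.

The remaining roots give $N=3\sum o_a$, which is the intersection number of
the arc with the discriminant of $\Gamma_U$. Perturbing the arc, we write
$\sigma^{-1}$ as a product of $N$ reflections with eigenvalue $e^{4\pi i/3}$.
Each of them turns the eigenvalues of a unitary matrix in one direction,
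through a total angle $4\pi/3$. As $\nu$ is the sum of the exponents of
$\sigma^{-1}$ taken in $[0,1)$, we get $\nu\le\frac23N$. This proves
(\ref{local}). For any covariance,
\begin{equation}\label{three}
2\av{|q_j|^2}-\tfrac16\av{|q_j|^4}\le3,
\end{equation}
so the cluster costs at least $N$.

\medskip
Now we can treat the base $\CP^2$. Here $\rho\le n-4$, so $n\ge11$. We root
the trees at the section $z_\infty$ given by the base point of the pencil. It
has $z_\infty^2=-1$ and $M\cdot z_\infty=z_i\cdot z_\infty=0$. Applying
(\ref{int}) to $M-hz_\infty$ and $z_i-z_\infty$ gives
\[
\sum\ell_ek_e(k_e-1)=n(n-1),\qquad\sum\ell_ek_eX_e=nh,\qquad
\sum\ell_eX_e^2=h^2 .
\]
With the scalar covariance $A=n/(\rho+1)$, these relations and (\ref{hodge})
give
\begin{equation}\label{plane}
c:=\sum c_p=\frac{n^2}{\rho+1}-n,\qquad\sum\nu_p\ge n+4-\rho .
\end{equation}

A line through a singular point of the reduced curve has one cluster attached
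to the root, with $m\le5$, $\ell\ge1$ and $\beta=0$. The rank of $X$ is at
most $k-1-\delta$, so $c_p\ge k\delta/(k-\delta)$. If $\delta\ge k/3$ this is
at least $\frac32\delta$. If $0<\delta<k/3$, then $\delta=1$ and the
eigenvalue is a sixth root of unity, so that $\nu_p\le\frac56$ and
$c_p\ge\frac54$. In all cases $\nu_p\le\frac23c_p$.

A tangent to a component of multiplicity $j$ has $\ell=\frac12$ and $X=0$, so
$c_p=1$. Its vanishing period scales as $t^{1/2-j/6}$, which gives
$\nu_p=(3+j)/6$. Here $j\le4$ because $n\ge11$. A component of degree $d$ has
at most $d(d-1)$ tangents in the pencil, and $\sum(j-1)d=18-n$. Hence
\begin{equation}\label{planebound}
\sum\nu_p\le\tfrac23c+\min\left\{\tfrac16(18-n)(17-n),\ \tfrac12c\right\}.
\end{equation}
For $\rho=7$ and $n=11,\dots,18$ the right side is
$\frac{77}{16},7,\frac{35}4,9,\frac{39}4,11,\frac{51}4,15$, while
(\ref{plane}) requires $8,9,\dots,15$. Raising $\rho$ by one within the range
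$\rho\le n-4$ lowers $\frac23c$ by more than one. So only $n=18$, $\rho=7$ is
left. There (\ref{local}), summed over all fibers, gives $3\kappa+N=306$ and
$N\le c=\frac{45}2$. Thus $N\le21$ and $\sum\nu_p\le14$, a contradiction.

The branch $g=0$, that is $\tau=i$, is settled in the same way with the cover
$w^4=f$, where $f$ has multiplicity at most three. For a ruling $n\le8$ and
$\rho\le n-3\le5$. For $\CP^2$, $\rho\ge7$ requires $n=11$ or $12$. The
estimates above give $\nu_p\le\delta\le c_p$, while (\ref{plane}) gives
$c\le6$ and $\sum\nu_p\ge8$. So $r\le12$ on this branch.

\medskip
We return to $f=0$ and consider a ruled base. The threefold is then fibered by
elliptic K3 surfaces. Let $L$ be the orthogonal complement of the zero section
and the fiber components in $H^2({\rm K3},\Z)$. It is a lattice over
$\Z[\omega]$ whose complex span is $V$, and $2\,{\rm Re}\,h$ is minus its
intersection form. Since $\rho\le n-3$ we have $n=12,11$ or $10$, and
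$\det L$ is $1$, $3$ or at most $9$ respectively. For $n=12$ the form
$\theta h$ reduces to a symplectic form on $L/\theta L={\bf F}_3^{10}$. In
that case $\det\sigma$ is a cube root of unity.

The even lattice $W_0=W\cap L$ consists of algebraic classes. It has no vector
of norm 2, since such a class would be supported in a fiber. Blichfeldt's
bound \cite{Bl} gives $\det W_0\ge(2\pi)^{2\rho}/((\rho+1)!)^2$, which exceeds
$91,44,17$ for $\rho=7,8,9$. Suppose that some $1-\sigma$ were invertible on
$W^\perp$. It maps $L$ into $L\cap W^\perp$, and the eigenvalues of $\sigma$
are roots of unity. So $W_0\oplus(L\cap W^\perp)$ would have index at most
$4^{n-2-\rho}$ in $L$. Then $\det W_0\le4^{n-2-\rho}\det L$, which is at most
$64,16,4$ respectively. We conclude that
\begin{equation}\label{drop}
\delta\le n-3-\rho\qquad\mbox{for every }p .
\end{equation}
Since $W\ne V$, some $\delta$ is nonzero. This leaves $(n,\rho)=(12,8)$ and
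$(11,7)$ with $\delta\le1$, and $(n,\rho)=(12,7)$ with $\delta\le2$.

Next we describe the fibers with so little monodromy. Let $\alpha(v)$ be the
order in $t$ of $dz/w$ on the sphere $v$. It increases by $\ell(1-m/6)$ along
an edge leading into a cluster of weight $m$. Its minimum is attained on the
{\it center} of the tree, which we take as the root. The center is either a
vertex all of whose branches have weight at most five, or an edge with weight
six on each side, which we call a {\it neck}.

Each sphere corresponds to a curve of some multiplicity $\mu$ in the fiber of
a blowup of $B$. The log discrepancy of this curve with respect to $D/6$ is
$\mu(1+\alpha)$. The same rules apply to curves which do not appear in the
stable model. Since $D$ has multiplicity at most five, log discrepancies are
positive, and they are at most one exactly for the curves of $B$ itself. Hence
$-1<\min\alpha\le0$. It follows that $dz/w$ generates $E^+$, that
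$\beta=-\min\alpha$, and that
\begin{equation}\label{two}
\lambda+\sum_p\beta=2 .
\end{equation}
If $\beta=0$ and there is no neck, it also follows that the center has $\mu=1$
and is the whole fiber of $B$.

The monodromy fixes the center. It also fixes both ends of a neck. Indeed, the
spaces $V_v$ on each side of a neck add up to dimension four, and $W$ embeds
in the sum of these two halves. A fixed sphere is rotated with order $\mu$.
The class of $dz/w$ in $V_v$ is nonzero when no branch has weight divisible by
six \cite{DMo}, and it has the eigenvalue $e^{2\pi i\alpha}$. Moreover
$\sigma^\mu$ acts on $V_v$ as the scalar $e^{2\pi i\mu\alpha}$, with
$6\mu\alpha\in\Z$. Call a cluster {\it inert} if $\sigma$ acts trivially on
$V_e$. We use two rules.

(A) Let a fixed sphere have $\mu\ge2$, with $\mu\varphi$ points in the moving
branches and $\epsilon$ fixed branches of weight not divisible by six. Then
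$V_v$ and the moving clusters span a space of dimension
$\mu\varphi+\epsilon-2$. Its invariant part has dimension at most $\varphi$.
The dimension is at most $\varphi-1$ if $V_v$ has no invariants, or if $v$ is
an end of a neck with $\beta=0$.

To see this, let there be $j$ orbits of moving branches. The moving clusters
have at most $\varphi-j$ invariants. The invariants in $V_v$ are the
cohomology of the quotient sphere, which has at most $j+2$ branch points. When
$\beta=0$, the direction of the neck is not a branch point of the quotient.

(B) For an inert cluster attached to the center, $\ell(1-m/6)-\beta$ is a
nonnegative integer, so $\ell\ge6\beta/(6-m)$. If $m\ge3$, its first sphere
has $\mu=1$ by (A). Hence, if it is attached to a sphere with $\mu=1$, then
$3\beta\in\Z$ for $m=2,4$ and $2\beta\in\Z$ for $m=3$.

Suppose that $\beta>0$ and there is no neck. If the center has $\mu=1$, then
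$\sigma$ acts on its space by a scalar different from 1. So it has four
branches and $\delta=2$, or three branches with weights $(5,5,2)$, $(5,4,3)$
or $(4,4,4)$. If $\mu\ge2$, rule (A) gives $(\mu-1)\varphi+\epsilon-2\le2$.
As the fixed branches have weight at most five, this forces $\epsilon=2$ and
leaves
\begin{equation}\label{rot}
\begin{array}{lll}
\mu=2, & \mbox{fixed weights }(4,4)\mbox{ or }(5,3), & \beta=\frac12,\ \delta=2;\\[1mm]
\mu=3, & \mbox{fixed weights }(5,4), & \beta\ge\frac13,\ \delta=2;\\[1mm]
\mu=2, & \mbox{fixed weights }(5,5). &
\end{array}
\end{equation}
In the first two lines the fixed clusters are inert. In the last line the
space of the center has the eigenvalues $\pm e^{-2\pi i\beta}$.

\medskip
We now compute the total cost, first for $n=12$. The discriminant of the
binary form $g$ has degree 22, and is a section of the 132nd power of $V^+$.
We also sum $(M-hz_i)\cdot(M-hz_j)=0$ over $i\ne j$. These two facts give
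\begin{equation}\label{k3}
132\lambda=\sum\ell_em_e(m_e-1),\qquad
\sum\ell_e\left[132X_e^2-22m_eX_eh+m_e(m_e-1)h^2\right]=0 .
\end{equation}
With the scalar covariance $A=12/(\rho+1)$ we obtain
\begin{equation}\label{budget}
\sum c_p=6\lambda\quad(\rho=7),\qquad\sum c_p=4\lambda\quad(\rho=8).
\end{equation}
For $m\le5$, let $x_1,\dots,x_{m-1}\in[0,1]$ be the eigenvalues of the
projection onto $W$, compressed to $V_e$. If $j$ of them equal 1, then
\begin{equation}\label{squares}
d_e=\Big(\sum(Ax_i-1)\Big)^2+\sum(Ax_i-1)^2\ \ge\ (A-1)^2\frac{jm}{m-j}.
\end{equation}
On a neck both $X$ and $h-X$ have rank at most four. For $\rho=8$ this gives
$d=\frac{14}9$. For $\rho=7$ the eigenvalues of $X$ are $1,1,1,x,0,0,0$, and
$d=3-\frac92x(1-x)\ge\frac{15}8$.

For $(n,\rho)=(11,7)$, let $z_0$ be the point of weight two and
$\psi=-z_0^2$. We count $z_0$ as two points. We enlarge $W$ by an orthogonal
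unit vector, for which $M$ is the section $z_0$ itself, and include this
vector in $V_e$ whenever $e$ contains $z_0$. Then $W$ has dimension eight, we
take $A=\frac43$, and the local formulas for $\rho=8$ apply. The second
identity in (\ref{k3}) acquires one more term of the same form, with $m=2$,
$\ell=-\psi$, and $X$ the norm of the new component. This term has
$d=\frac29$. Placing $z_0$ at infinity, the scaling of $dz/w$ and the relation
$(z_i-z_0)\cdot(z_j-z_0)=-\psi$ give
\[
\lambda=\tfrac23\psi-{\sum}'\ell_e(1-\tfrac16m_e),\qquad
90\psi=\sum\ell_em_e(m_e-1)+22{\sum}'\ell_e(6-m_e).
\]
The prime restricts the sum to clusters containing $z_0$. So the first
identity in (\ref{k3}) also holds with the additional term, and
$\sum\ell_ed_e=4\lambda+\frac29\psi$. Let us lower $d_e$ by $(6-m_e)/18$ for
the clusters containing $z_0$. Eliminating $\psi$, we then have
$\sum c_p=\frac{13}3\lambda$.

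In the cases $(12,8)$ and $(11,7)$, $W$ is a hyperplane in $V^-$, so we may
take $j=m-2$ in (\ref{squares}). Even after the lowering,
$d_e\ge0,0,\frac13,\frac79$ for $m=2,3,4,5$. We claim that
\begin{equation}\label{small}
\nu_p\le\tfrac23c_p+\tfrac83\beta .
\end{equation}

If there is a neck, $\delta\le1$ forces $\beta=0$ and a trivial action on both
halves. By (A) both ends have $\mu=1$. So $\ell\ge1$, $c_p\ge\frac{14}9$ and
$\nu_p=1$.

If $\beta>0$, then $\nu_p=1+\beta$ and all clusters are inert. The center has
$\mu=1$ and three branches, or it is the last line of (\ref{rot}) with
$\beta=\frac12$. Rule (B) excludes $(5,4,3)$. With two clusters of weight five
we have $\beta\ge\frac16$ and $c_p\ge\frac{28}3\beta$. For $(4,4,4)$ we have
$\beta\ge\frac13$ and $c_p\ge3\beta$. Both suffice.

Finally let $\beta=0$, with no neck and $\sigma\ne1$. Then $\sigma$ acts on
one cluster attached to the center, $\nu_p=1-\gamma$ and $6\gamma\in\Z$. If
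this cluster does not contain $z_0$, we use (\ref{local}). Otherwise its
eigenvalues $x_i$ are $1,\dots,1,0$, so $d=\frac{25}{18},\frac{11}9,
\frac{23}{18}$ for $m=3,4,5$. Also $\ell(1-m/6)\equiv0$ or $\gamma$ modulo 1.
For $m=3$ the two points are not permuted, so $\ell\ge1$, and for $m=5$ the
congruence gives $\ell\ge1$. In both cases $c_p>\frac54\ge\frac32\nu_p$. For
$m=4$ the value $\ell=\frac12$ would give the two eigenvalues
$\pm e^{\pi i/3}$. So either $\ell=1$ and $\gamma=\frac13$, or
$\ell\ge\frac32$, and again $c_p\ge\frac32\nu_p$.

Summing (\ref{small}) and using (\ref{two}) gives $\sum\nu_p\le\frac{52}9$.
But (\ref{hodge}) requires $\sum\nu_p\ge6$. Both cases are excluded.

\medskip
It remains to consider $(n,\rho)=(12,7)$, with $A=\frac32$. Put
$s_p=\frac23c_p+4\beta-\nu_p$. By (\ref{hodge}), (\ref{two}) and
(\ref{budget}),
\begin{equation}\label{slack}
\sum s_p=8-\sum\nu_p\le1 .
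\end{equation}
We show that $s_p>1$ for every fiber not listed in Table 1. The inequality
$s_p>1$ is the same as
\[
c_p>c_*:=\tfrac32\Big(1+\delta-3\beta-\sum\gamma\Big).
\]

\begin{table}[ht]
\renewcommand{\arraystretch}{1.5}
\centering
\begin{tabular}{|c|l|c|c|c|}\hline
type & center & $\beta$ & $\nu_p$ & $s_p$\\ \hline
1 & vertex, $\mu=1$ & $0$ & $\le\frac23N$ & $\ge0$\\ \hline
2 & neck of length 1, ends with $\mu=1$ & $0$ & $\le1+\frac23N$ & $\ge\frac14$\\ \hline
3 & $(5,5,1,1)$, $\mu=2$, both lengths $\frac12$ & $\frac1{12}$ & $\frac53$ & $\ge\frac14$\\ \hline
4 & $(4,4,4)$, $\mu=1$, all inert & $\frac13$ & $\frac43$ & $\ge1$\\ \hline
\end{tabular}
\caption{The special fibers compatible with (\ref{slack}). Here $N$ is the sum
of the integers in (\ref{local}) over the clusters of the fiber.}
\end{table}

Let $\beta=0$. Without a neck we have type 1, by (\ref{local}). With a neck,
$\sigma$ has at most one nontrivial eigenvalue on the two halves. If an end
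has $\mu\ge2$, rule (A) shows that its weights are $(4,1,1)$ and that it
carries this eigenvalue. The cluster of weight four is then inert and has
$x_i=1$. So it has $d=3$ and $\ell\ge3$, and $s_p>1$. If both ends have
$\mu=1$, the length $\ell$ of the neck is an integer. Without the extra
eigenvalue, $\nu_p=1$ and $s_p\ge\frac54\ell-1$. With it, $\nu_p\le\frac53$
and $x=0$ or $1$, so $s_p\ge2\ell-\frac53$. This leaves type 2.

Let $\beta>0$ and $\delta=1$. All clusters are inert, and we may take $j=m-3$
in (\ref{squares}). We have $\beta\ge\frac13$ and $c_*\le\frac32$, and (B)
excludes $(5,4,3)$. Two clusters of weight five cost at least $10\beta>c_*$.
For $(4,4,4)$ the nine eigenvalues $x_i$ add up to 7, and one in each cluster
equals 1. By convexity, (\ref{squares}) gives $d_1+d_2+d_3\ge\frac32$, the
value at $(1,\frac23,\frac23)$. So $c_p\ge\frac92\beta$, which leaves type 4.

Let $\beta>0$ and $\delta=2$. Then $c_*<\frac92(1-\beta)$, and $W$ is a
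hyperplane in the invariants of $\sigma$. An inert cluster has eigenvalues
$1,\dots,1,1-u$, where $u$ is the norm of the component in $V_e$ of the unit
normal to $W$. Thus $\sum u\le1$ over disjoint inert clusters, and
\begin{equation}\label{inert}
d=\tfrac18m(m-2)+\tfrac92\left(u-\tfrac16m\right)^2 .
\end{equation}
By (B), inert clusters of weight $5,4,3$ attached to the center cost at least
$\frac{45}4\beta$, $3\beta$, $\frac34\beta$. In particular $c_p>c_*$ if there
is one such cluster of weight five and $\beta\ge\frac13$, or if there are two
and $\beta\ge\frac16$. We go through the possible centers.
\begin{itemize}
\item {\it A neck.} Here $\gamma=1-\beta$ and $c_*=3-3\beta$, and $\sigma$ is
trivial on both halves. An end with $\mu=1$ has $V_v=0$, so its weights are
$(5,1)$, $(4,2)$ or $(3,3)$. Then $\beta\ge\frac16$, $\beta\ge\frac13$ or
$\beta=\frac12$ respectively. An end with $\mu\ge2$ has weights $(4,1,1)$ and
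$\beta=\frac12$, by (A). Each half thus costs at least $\frac32(1-\beta)$, and
the neck has positive cost. So $c_p>c_*$.
\item {\it A vertex with $\mu\ge2$.} In (\ref{rot}), the weights $(4,4)$ cost
at least $3>c_*$. The weights $(5,3)$, $(5,4)$, and $(5,5)$ with
$\beta=\frac12$ all have an inert cluster of weight five. For $(5,5)$ with
$\beta\ne\frac12$ both clusters are inert and their lengths lie in
$\frac12+\Z$. Only $\beta=\frac1{12}$ with both lengths $\frac12$ survives.
Then $\gamma=\frac5{12}$, and (\ref{inert}) gives $c_p\ge\frac{19}8$. This is
type 3.
\item {\it A vertex with $\mu=1$ and four branches.} All clusters are inert
and $c_*=3-3\beta$. If $\beta=\frac16$, the weights are $(5,5,1,1)$ by (B). So
we may assume that no weight is five. Then (B) leaves $(4,4,2,2)$ with
$\beta\ge\frac13$, and $(3,3,3,3)$ with $\beta=\frac12$. The first term of
(\ref{inert}) gives $c_p\ge c_*$ in both cases. The second terms cannot all
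vanish, since $\sum m/6=2$.
\item {\it A vertex with $\mu=1$ and three branches.} Two clusters are inert,
and if $\beta=\frac16$ both have weight five. By (B) the only case not yet
covered is $(4,4,4)$ with $\beta\ge\frac13$. The determinant gives
$\gamma\ge\frac13$, so $c_*\le\frac52$. By (\ref{inert}) the two inert
clusters cost at least $\frac94$. The third has $\ell\ge\frac14$, and
$d\ge\frac43$ by (\ref{cost}). So $c_p\ge\frac{31}{12}>c_*$.
\end{itemize}
This establishes the table. If a fiber of type 4 occurred, all others would be
of type 1 with $\nu_p=\frac23N$, and (\ref{slack}) would be an equality. But
$\frac43+\frac23N=7$ has no integer solution. So only types 1, 2 and 3 occur.

\medskip
The log discrepancies now determine the fibers of $B$. A fiber of type 1 is
irreducible. A fiber of type 2 or 3 consists of two $(-1)$-curves, which are
the ends of the neck or the first spheres of the two clusters of weight five.
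None of these curves lies in $D$, so $D$ is reduced. Let $T=h^{1,1}(B)-1$ be
the number of tensor multiplets, and let $T_2$, $T_3$ count the fibers of
types 2 and 3. Then $T=1+T_2+T_3\le5$ by (\ref{slack}).

Let $\kappa$ and $N$ now denote the totals of (\ref{local}) over all clusters
attached to curves of $B$. From (\ref{two}), (\ref{k3}) and (\ref{hodge}),
\[
264-11T_3=3\kappa+N+30T_2+20T_3,\qquad
7\le\tfrac23N+T_2+\tfrac53T_3 .
\]
Eliminating $N$ gives
\begin{equation}\label{upper}
\kappa\le94-\tfrac{19}2T .
\end{equation}
Let $b(\eta)$ be the image of $M(\eta)$ on $B$. The center of a fiber of type
3 carries no invariants, so $M$ has degree zero on it. Contracting the
clusters, we get from (\ref{zero}) and (\ref{local})
\begin{equation}\label{anomaly}
D\cdot b=\sum_{j=1}^\kappa|q_j|^2,\qquad
b^2=\tfrac16\sum_{j=1}^\kappa|q_j|^4 .
\end{equation}
These are the abelian anomaly equations of the model. By (\ref{three}), for
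{\it every} covariance,
\begin{equation}\label{lower}
3\kappa\ge2\av{D\cdot b}-\av{b^2}.
\end{equation}

Since $D$ is reduced, $B$ has no rational curve of self-intersection below
$-2$. So $B$ is $F_0$ or $F_2$, or it can be contracted along the fibers to
$F_1$ and then to $\CP^2$. In the last case write
$b=h_0H-\sum Y_iE_i$ and $D=18H-6\sum E_i$, where $H$ is the class of a line
and $E_1,\dots,E_T$ are the exceptional classes. The form $h_0$ is positive
definite and the $Y_i$ are semidefinite.

Each $Y_i$ has rank at most four. For a fiber component this is clear from
Table 1. The remaining $E_i$ lies over a point where the reduced plane curve
has multiplicity six or seven. Then $Y_i$ is the form $X$ of the corresponding
cluster in a general pencil of lines. If this cluster has weight six, or
contains a subcluster of weight six, its spaces $V_v$ have total dimension
four. Otherwise they have dimension six, and one direction lies in $V^+$ with
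eigenvalue $e^{-2\pi i\ell/6}$. Rank five would make this eigenvalue the
determinant of a product of reflections of order three, so that $\ell\ge2$.
The curve on $F_1$ would then have a point of multiplicity eight, and $D$
would not be reduced on $B$.

With the covariance $\frac94h_0^{-1}$, (\ref{lower}) and (\ref{cs}) give
\[
\kappa\ge\tfrac{189}2-\tfrac{48}5T .
\]
This contradicts (\ref{upper}) for $T\le4$. For $T=5$ the two bounds force
$\kappa=\frac{93}2$, which is not an integer.

Finally let $B=F_0$ or $F_2$, so that $\kappa\le84$. Let $F$ be the fiber
class, and let $\Sigma$ be the class with $\Sigma^2=0$ and $\Sigma\cdot F=1$.
Then $D=12(\Sigma+F)$ and $b=h\Sigma+h'F$. In a basis orthonormal for $h$, the
right side of (\ref{lower}) is
\[
24\,\tr(A+Ah')-2\,\tr A\ \tr Ah'-2\,\tr A^2h' .
\]
At $A=\frac32$ it equals 252. Hence $\kappa=84$ and $A=\frac32$ is a maximum.
The gradient there is $24-3\,\tr h'-3h'$, so $h'=h$. Now (\ref{anomaly}) reads
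$\sum|q_j|^4=12h^2$. For $\eta_1,\dots,\eta_4\in W_0$ put
$J_{ik}=\theta h(\eta_i,\eta_k)$. Polarization gives
\begin{equation}\label{pol}
\sum_jq_j(\eta_1)q_j(\eta_2)\overline{q_j(\eta_3)q_j(\eta_4)}
=-2\left(J_{13}J_{24}+J_{14}J_{23}\right).
\end{equation}
All the $q_j(\eta_i)$ and $J_{ik}$ lie in $\Z[\omega]$. Modulo $\theta$,
complex conjugation is trivial and $J$ is antisymmetric. The left side is then
symmetric under $\eta_2\leftrightarrow\eta_3$, and therefore
\[
J_{12}J_{34}-J_{13}J_{24}+J_{14}J_{23}\equiv0\pmod\theta .
\]
All Pfaffians of order four vanish, so $J$ has rank at most two on
$W_0/\theta W_0$. But $W_0$ is primitive in $L$. Its reduction is thus a seven
dimensional subspace of the symplectic space ${\bf F}_3^{10}$, on which the
rank is at least four. This contradiction completes the proof that $r\le12$.

\medskip
The rest of the paper is devoted to examples. Let $B$ be a rational elliptic
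surface with varying $j$, and let $g$ be the pullback of a sextic $g_6(t)$
which vanishes at smooth fibers. The generic fiber of $B$ is not isogenous to
a constant curve, so $r$ is the rank of the rational elliptic surface
$y^2=x^3+g_6(t)$. With $0,1,2,3$ double zeros and the others simple this is
$8,6,4,2$, and with a zero of order five it is $0$. The threefolds of
Ref.~\cite{GW} have $f=0$ and $r=10$. The ranks 12 and 13 will come from a
single family.

Consider the elliptic surface over the $v$-line
\[
y^2=x^3+x(p_2v^3+p_8v^2+p_{14}v+p_{20})+v^5+p_{12}v^3+p_{18}v^2+p_{24}v+p_{30}.
\]
Shioda \cite{Sh} showed that the $p_d$ can be identified with basic invariants
of degree $d$ of the Weyl group of $E_8$. Away from the root hyperplanes the
surface is smooth, and it has eight independent sections which depend
rationally on the point of the Cartan subalgebra.

We restrict to the $i$-eigenspace $\mathfrak a=\C^4$ of a regular element
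$\phi$ of order four, for which $\phi^2=-1$. By Springer's theorem \cite{Sp},
$\mathfrak a$ lies in no root hyperplane. The functions
$p_8,p_{12},p_{20},p_{24}$ are basic invariants of the centralizer of $\phi$,
and the other $p_d$ vanish on $\mathfrak a$. The centralizer is the reflection
group $G_{31}$, whose 60 mirrors form one orbit. Putting $v=z^2$, we obtain
the K3 surfaces
\begin{equation}\label{model}
y^2=x^3+(p_8z^4+p_{20})\,x+z^{10}+p_{12}z^6+p_{24}z^2 .
\end{equation}
With $x=\xi z^2$ this equation becomes
\begin{equation}\label{uv}
\begin{gathered}
(2y/z)^2-\left(2z^4+C(\xi)\right)^2=-P(\xi),\\
C=\xi^3+p_8\xi+p_{12},\qquad P=C^2-4(p_{20}\xi+p_{24}).
\end{gathered}
\end{equation}

We claim that the sextic $P$ splits over $\mathfrak a$. The locus in the space
of the $p_d$ where $P$ has a multiple root $\xi_0$ is parametrized by
$\xi_0,p_8,p_{12}$. At its general point there is exactly one double root, and
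$C(\xi_0)\ne0$. So the local monodromy is a transposition, and the surface
over the $v$-line is singular at $2v^2=-C(\xi_0)$. The preimage of this locus
in $\mathfrak a$ therefore lies in root hyperplanes. For a root $a$, the
product of the reflections in the orthogonal roots $a$ and $\phi a$ commutes
with $\phi$. It acts on $\mathfrak a$ as a reflection of order two in the
hyperplane $a=0$. Hence the transpositions become trivial on $\mathfrak a$.
Since $\mathfrak a$ is simply connected, the roots $\xi_1,\dots,\xi_6$ of $P$
are quartic polynomials on $\mathfrak a$. They give six more sections
\begin{equation}\label{sections}
x=\xi_iz^2,\qquad y=z\left(z^4+\tfrac12C(\xi_i)\right).
\end{equation}

The general surface (\ref{model}) has a single reducible fiber, of type $IV$
at $z=\infty$. Every nonzero section has height at least $4-\frac23$, so there
is no torsion. The polynomial $P$ is irreducible over the field of the $p_d$,
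being linear in $p_{24}$. Its Galois group is generated by transpositions, so
it is $S_6$. The differences of the sections (\ref{sections}) are nonzero, and
hence span the five dimensional representation of $S_6$. These sections are
odd under $z\to-z$, while Shioda's eight are even. The rank is therefore at
least $8+5=13$.

Now restrict (\ref{model}) to a general line in ${\bf P}(\mathfrak a)$, with
$z$ of degree three. The sections stay independent, and we get a Weierstrass
model over $F_3$ with $f$ and $g$ sections of $-4K$ and $-6K$. An invariant of
degree 20 cannot vanish on a mirror, so $p_{20}$ has simple zeros on the line.
They are not zeros of $p_8$ or $p_{24}$. Hence $f$ has multiplicity at most
one away from $z=\infty$, where $g$ has multiplicity two. There are no $(4,6)$
points.

The singularities are of three kinds. Along $z=\infty$ there is a curve of
transversal $A_2$ singularities, which one crepant blowup resolves. For
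$z\ne0,\infty$, equation (\ref{uv}) has the local form
$uu'=\prod(\xi-\xi_i)$. Blowing up the six divisors (\ref{sections}) in turn
gives the standard small resolution of this singularity. Over $z=0$ there are
only the nodes at $x=y=p_{20}=0$. The first divisor (\ref{sections}) is smooth
there and passes through them, so its blowup resolves them as well. We obtain
a smooth projective CY3 with $r\ge13$, and the gauge algebra contains
$su(3)\oplus u(1)^{13}$.

To reach constant coupling, take $\phi$ to be the cube of a regular element of
order 12. Restrict (\ref{model}) to the $e^{2\pi i/12}$-eigenspace of this
element. By Ref.~\cite{Sp} it is a plane in $\mathfrak a$ which lies in no
root hyperplane. On it $p_8=p_{20}=0$, while $p_{12}$ and $p_{24}$ are basic
invariants of the group $G_{10}$, whose reflections have order at most four.
We get
\begin{equation}\label{twelve}
y^2=x^3+z^2\left(z^8+p_{12}z^4+p_{24}\right)
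\end{equation}
over $F_3$. The zeros of $p_{24}$ have order at most four and are not zeros of
$p_{12}$. So the only possible points of multiplicity six or more have the
local form $z^2(z^4+t^4)$, and one blowup removes each of them.

Shioda's eight sections persist. There is again no torsion, since heights are
at least $4-\frac43$. Now $P=(\xi^3+p_{12})^2-4p_{24}$, and its Galois group
contains an element which fixes one root and multiplies another by $\omega$.
The two corresponding sections (\ref{sections}) are therefore independent over
$\Z[\omega]$. Hence $r\ge8+4$, and $r=12$ by our bound. The K3 fibers of
(\ref{twelve}) are among the surfaces $F^{(4)}$ of Ref.~\cite{KK}. This
example should thus be regarded as the case of Burek's construction
\cite{Burek} in which the fixed elliptic curve has $j=0$.

Several questions remain open. We have not determined the maximum on the
branch $\tau=i$ alone. For varying coupling the maximum now lies between 13
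and 28. It would also be interesting to find the analogous bound for
Calabi-Yau fourfolds at constant coupling, where the pencil has to be replaced
by a family of rational curves over a surface.

\end{document}
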